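\documentclass[11pt]{article}
\usepackage[letterpaper,top=1in,bottom=1in,left=1.4in,right=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{marginnote}
\renewcommand*{\marginfont}{\footnotesize}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\Fam}{\mathcal C}
\newcommand{\GT}{\hat G}

\title{A short proof that $H$-freeness is testable on graphs of bounded
admissibility in the Random Neighbour Oracle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the testing of $H$-freeness in the \emph{random neighbour oracle}
model. Awofeso, Greaves, Lachish, Levi and Reidl proved that, for every graph
$H$ on $k$ vertices, $H$-freeness is testable with one-sided error on graphs of
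bounded $k$-admissibility, and hence on every family of bounded expansion.

We give a short proof that uses nothing from the theory of sparse graphs beyond
the definition of admissibility. After a family of edge-disjoint copies of $H$
has been trimmed, every correctly coloured copy of one fixed spanning forest of
$H$ in their union closes up to a copy of $H$. So the tester only has to grow a
forest. The same proof shows that bounded $\lfloor k/2\rfloor$-admissibility
suffices, and this radius is best possible for $k\ge4$.
\end{abstract}

\section{Introduction}

A graph property tester~\cite{GGR} inspects a small part of its input and has to
tell graphs that have a given property from graphs that are far from having it.
In the \emph{random neighbour oracle} model, its only way to inspect the graph
is to name a vertex and receive a random neighbour. Czumaj and Sohler~\cite{CS}
showed that one-sided testing in this model comes down to finding forbidden
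subgraphs. They also showed that every proper minor-closed family is
\emph{$H$-testable}: on such a family, $H$-freeness has a constant-query tester
with one-sided error for every graph $H$.

Two papers extended this to families of \emph{universally bounded
$r$-admissibility}, better known as families of bounded expansion~\cite{NO}.
Awofeso, Greaves, Lachish, Levi and Reidl~\cite{AGLLR} proved the finer statement
that a bound on the $|V(H)|$-admissibility is enough. Their analysis deletes
edges according to four rules, and then builds a copy of $H$ by repeatedly
exchanging pieces of it, with a case distinction between weak and strong nadirs
and a martingale estimate.

Humeau, Kant\'e, Mock, Picavet and Vigny~\cite{HKMPV} gave what is, to our
knowledge, the simplest earlier proof for bounded expansion. They apply the
theorem on low treedepth colourings to pass to a subgraph of bounded treedepth,
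and transfer the success probability from that subgraph to the input. A separate
argument then handles bounded treedepth by reassembling $H$ from compatible
parallel parts attached to sources. Mock and Rossmanith~\cite{MR} recently
followed the same route for nowhere dense families.

The proof given here is self-contained and yields the finer statement. It needs
no treedepth, no bound on colouring numbers, no exchange of pieces and no
concentration inequality.

\paragraph*{Technical overview}
The tester is the bounded random search of~\cite{CS}, in the form used
in~\cite{AGLLR}. When the input $G$ is far from $H$-free, we argue as follows.
\begin{enumerate}[(i),nosep]
\item In an admissibility order, each vertex $v$ has a small \emph{blocker}, a
set that meets every short path from $v$ to a smaller vertex.
\item A random colouring selects linearly many edge-disjoint copies of $H$, so
that no selected copy meets the blockers of another one outside that other copy.
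\item It follows that two selected copies that agree at some vertex of a cycle
of $H$ also agree at the smallest vertex of that cycle.
\item Hence, if the tester follows a suitable spanning forest of $H$, then all
cycles close, even if every step uses an edge from a different copy.
\end{enumerate}

\smallskip
Several ingredients are borrowed. Taking edge-disjoint copies, colouring them by
the vertices of $H$, and discarding copies at vertices that have lost most of
their degree all come from~\cite{CS}, and are also used in~\cite{HKMPV}. Giving
all copies the same order parallels the uniform layering of~\cite{HKMPV}. The
colouring in (ii) combines colour coding~\cite{AYZ} with the idea of random
separation~\cite{CCC}, and (i) is a standard maximality argument. Item (iii) is
a dependency between vertices of $H$, similar in spirit to those studied by
Lachish, Levi, Newman and Reidl~\cite{LLNR} for degenerate graphs. What we add is
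the use of blockers to force (iii), and the forest argument (iv).

We thus reprove the following theorem of~\cite{AGLLR,HKMPV}.

\begin{theorem}\label{thm:F}
If a family of graphs has universally bounded $r$-admissibility, then it is
$H$-testable.
\end{theorem}

\noindent
It is a consequence of the next theorem, in which $\A^p_r$ denotes the family of
graphs of $r$-admissibility at most $p$.

\begin{theorem}\label{thm:H}
Let $p,r\ge1$ be integers, and let $H$ be a graph on $k$ vertices with no cycle
longer than $2r+1$. Then $H$-freeness is testable on $\A^p_r$ with one-sided
error and $(pk)^{O(k^2)}\epsilon^{-(k+1)}$ queries.
\end{theorem}

\noindent
The condition on cycles holds for every $H$ once $r\ge\lfloor k/2\rfloor$, and
the case $r=k$ gives Theorem~2 of~\cite{AGLLR}. The graph $H$ need not be
connected. Theorem~\ref{thm:H} also contains the testability of $C_{2r}$- and
$C_{2r+1}$-freeness under bounded $r$-admissibility, which was proved with a
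stronger oracle in~\cite{Cycles}. That paper shows that $C_{2r+2}$-freeness and
$C_{2r+3}$-freeness are not testable under this assumption, so the bound $2r+1$
cannot be raised. Both theorems follow from Theorem~\ref{thm:main} in
Section~\ref{sec:alg}.

\section{Preliminaries}

\marginnote{$[k]$, copy}
Graphs are finite, simple and undirected, and $[k]=\{1,\dots,k\}$. A \emph{copy}
of $H$ in $G$ is an injective map $\phi\colon V(H)\to V(G)$ such that
$\phi(i)\phi(j)\in E(G)$ whenever $ij\in E(H)$. The vertices and edges of the copy
are the images of those of $H$. The graph $G$ is \emph{$H$-free} if it has no copy
of $H$.

\paragraph*{Property testing with a random neighbour oracle}
\marginnote{Far, tester}
Let $0<\epsilon\le1$. An $n$-vertex graph is \emph{$\epsilon$-far} from $H$-free
if it cannot be made $H$-free by changing fewer than $\epsilon n$ edges. A tester
is given $\epsilon$ and the vertex set $[n]$ of the input. A \emph{query} at a
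vertex returns a uniformly random neighbour, independently of all other queries,
or nothing if the vertex is isolated. A tester for $H$-freeness on a family
$\mathcal F$ has \emph{one-sided error} if it always accepts $H$-free inputs, and
rejects every $\epsilon$-far input from $\mathcal F$ with probability at least
$2/3$. We call $H$-freeness \emph{testable} if the number of queries can be
bounded independently of $n$.

\section{Graph admissibility}

\begin{definition}
\marginnote{Admissible path, packing, $\A^p_r$}
Let the vertices of $G$ be linearly ordered. A path starting at $v$ is
\emph{$r$-admissible} if it has at most $r$ edges, its last vertex is smaller
than $v$, and its internal vertices are larger than $v$. A \emph{packing} at $v$
is a set of such paths, any two of which share only $v$. We write $G\in\A^p_r$ if,
in some order, every packing has at most $p$ paths.
\end{definition}

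\noindent
Clearly $\A^p_r\subseteq\A^p_{r'}$ for $r'\le r$. A family has \emph{universally
bounded $r$-admissibility} if, for some function $f$, it is contained in
$\A^{f(r)}_r$ for every $r\ge1$. We use admissibility only through the next
proposition.

\begin{proposition}\label{prop:adm}
\marginnote{Blocker $B(v)$}
Let $r\ge1$, and fix an order witnessing $G\in\A^p_r$.
\begin{enumerate}[(a),nosep]
\item Every set $U\subseteq V(G)$ spans at most $p|U|$ edges.
\item Every vertex $v$ has a \emph{blocker} $B(v)\subseteq V(G)\setminus\{v\}$ of
size at most $pr$, which meets every path with at most $r$ edges from $v$ to a
smaller vertex.
\end{enumerate}
\end{proposition}
\begin{proof}
The edges from $v$ to its smaller neighbours form a packing, so there are at most
$p$ of them. This gives (a). For (b), take a maximal packing at $v$, and let
$B(v)$ consist of its vertices other than $v$. A path as in (b), cut at its first
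vertex smaller than $v$, is $r$-admissible. By maximality it meets $B(v)$.
\end{proof}

\section{Notations and Overview}\label{sec:overview}

Fix $H$, $k$, $p$ and $r$ as in Theorem~\ref{thm:H}. If $H$ has no edges, then
$H$-freeness depends only on $n$. We therefore assume that $H$ has an edge, so
$k\ge2$. Replacing $r$ by $\min\{r,\lfloor k/2\rfloor\}$ preserves the hypotheses,
so we also assume $r\le k/2$. Fix an $n$-vertex graph $G\in\A^p_r$, with an order
and blockers as in Proposition~\ref{prop:adm}, and put
\[
  \delta=\epsilon\,(pk)^{-6k}.
\]

The analysis takes place inside a family of copies of the following kind. We show
in Section~\ref{sec:trim} how to obtain one. The tester never sees this family,
the order or the blockers.

\begin{definition}\label{def:trimmed}
\marginnote{Trimmed family}
A family $\Fam$ of at least $p\delta n$ edge-disjoint copies of $H$ is
\emph{trimmed} if the vertices of $H$ can be named $1,\dots,k$ so that, for all
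$\phi,\psi\in\Fam$ and $i,j\in[k]$:
\begin{enumerate}[label=\textup{(T\arabic*)},nosep,leftmargin=3em]
\item\label{T:order} $\phi(1)<\phi(2)<\dots<\phi(k)$;
\item\label{T:colour} if $\phi(i)=\psi(j)$, then $i=j$;
\item\label{T:block} if $\phi(j)\in B(\psi(i))$, then $\phi(j)=\psi(j)$;
\item\label{T:degree} the vertex $\phi(i)$ lies in at least
$\delta\deg_G(\phi(i))$ members of $\Fam$.
\end{enumerate}
\end{definition}

\marginnote{$\GT$, colour}
For the rest of this section let $\Fam$ be trimmed, and let $\GT\subseteq G$ be
the union of its members. We call $i$ the \emph{colour} of the vertex $\phi(i)$,
which is well defined by~\ref{T:colour}. An edge of $\GT$ whose ends have colours
$i$ and $j$ is then equal to $\phi(i)\phi(j)$ for some $\phi\in\Fam$.

Property~\ref{T:degree} will let the tester step from a vertex of colour $i$ to
one of colour $j$ whenever $ij\in E(H)$. The tester cannot control which copy
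supplies the edge, so the difficulty is to close the cycles of $H$. The next two
lemmas resolve it.

\begin{lemma}\label{lem:cycle}
Let $C$ be a cycle of $H$ with smallest vertex $s$. If $\phi,\psi\in\Fam$ agree at
some vertex of $C$, then $\phi(s)=\psi(s)$.
\end{lemma}
\begin{proof}
Among the vertices of $C$ at which $\phi$ and $\psi$ agree, let $i$ be closest to
$s$ along $C$, and suppose $i\ne s$. Let $P$ be a shortest path from $i$ to $s$ in
$C$. It has at most $r$ edges, since $C$ has at most $2r+1$. By~\ref{T:order}, the
path $\phi(P)$ leads from $\phi(i)=\psi(i)$ to a smaller vertex. Hence
$\phi(j)\in B(\psi(i))$ for some $j\ne i$ on $P$. Now~\ref{T:block} gives
$\phi(j)=\psi(j)$, although $j$ is closer to $s$ than $i$ is.
\end{proof}

\marginnote{The forest $T$}
Give each edge $ij$ of $H$ the weight $\min\{i,j\}$, and let $T$ consist of a
maximum-weight spanning tree of each component of $H$.

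\begin{definition}
\marginnote{Lift}
A \emph{lift} of $T$ is a map $x\colon[k]\to V(\GT)$ such that $x(i)$ has colour
$i$ for every $i$, and $x(i)x(j)\in E(\GT)$ for every $ij\in E(T)$.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $x$ be a lift of $T$. For every edge $sj\in E(H)\setminus E(T)$ with $s<j$,
the vertex $x(j)$ has exactly one neighbour of colour $s$ in $\GT$, namely $x(s)$.
In particular, $x$ is a copy of $H$.
\end{lemma}
\begin{proof}
Let $s=i_0,i_1,\dots,i_\ell=j$ be the path from $s$ to $j$ in $T$, and let $C$ be
the cycle that it forms with $sj$. Then $s$ is the smallest vertex of $C$.
Otherwise some edge of the path has weight less than $s$, and replacing it by $sj$
makes $T$ heavier.

We show by induction on $a$ that every $\psi\in\Fam$ containing $x(i_a)$ satisfies
$\psi(s)=x(s)$. For $a=0$ this holds because $x(s)$ has colour $s$. For $a>0$,
let $\phi\in\Fam$ contain the edge $x(i_{a-1})x(i_a)$. By induction
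$\phi(s)=x(s)$. Since $\phi$ and $\psi$ agree at $i_a$, Lemma~\ref{lem:cycle}
gives $\psi(s)=\phi(s)=x(s)$.

The neighbours of $x(j)$ of colour $s$ in $\GT$ are precisely the vertices
$\psi(s)$, where $\psi\in\Fam$ contains $x(j)$. There is at least one such $\psi$,
so the case $a=\ell$ proves the first claim. Thus $x$ maps every edge of $H$ to an
edge, and it is injective because its values have distinct colours.
\end{proof}

\section{Trimming}\label{sec:trim}

\paragraph*{The trimming procedure}
Given a family of edge-disjoint copies of $H$, we apply the following steps, once
each and in this order.
\begin{enumerate}
\item Each copy induces a linear order on $V(H)$. Keep the copies that induce the
most frequent order, and name the vertices of $H$ as $1,\dots,k$ in that order.
\item Let $N=pk^3$. Given a colouring $V(G)\to[N]$, say that a copy $\psi$
\emph{survives} if $\psi(i)$ has colour $i$ for all $i\in[k]$, and every vertex of
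$\bigcup_i B(\psi(i))$ outside $\psi$ has a colour larger than $k$. Choose a
colouring with the most survivors, and keep the survivors.
\item As long as some vertex $v$ lies in at least one but fewer than
$\delta\deg_G(v)$ of the remaining copies, discard all copies that contain $v$.
\end{enumerate}

\begin{lemma}\label{lem:trim}
Every family of at least $\epsilon n/k^2$ edge-disjoint copies of $H$ has a
trimmed subfamily.
\end{lemma}
\begin{proof}
Step~1 ensures~\ref{T:order}, Step~2 ensures~\ref{T:colour}, and Step~3
ensures~\ref{T:degree}. Step~2 also ensures~\ref{T:block}: a vertex
$\phi(j)\in B(\psi(i))$ has colour $j\le k$, so it belongs to $\psi$, and
therefore it is $\psi(j)$. Discarding copies preserves
\ref{T:order}--\ref{T:block}. It remains to count the copies.

\textbf{Step 1} keeps at least a $1/k!$ fraction of them.

\textbf{Step 2.} Colour the vertices independently and uniformly at random. A
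copy $\psi$ receives its prescribed colours with probability $N^{-k}$. Its
blockers contain at most $kpr\le pk^2/2$ vertices outside $\psi$. Independently
of the colours on $\psi$, the probability that one of these receives a colour in
$[k]$ is at most $(pk^2/2)(k/N)=1/2$. So some colouring keeps at least a
$1/(2N^k)$ fraction of the copies, and their number is then at least
\[
  \frac{\epsilon n}{2k^2\,k!\,(pk^3)^k}\ \ge\ 3p\delta n .
\]
Here we used $6k^2\,k!\,p^{k+1}k^{3k}\le p^{k+1}k^{4k+4}\le(pk)^{6k}$, which holds
for $k\ge2$.

\textbf{Step 3} treats each vertex at most once. By
Proposition~\ref{prop:adm}(a), it discards at most
$\delta\sum_v\deg_G(v)\le2p\delta n$ copies, so at least $p\delta n$ remain.
\end{proof}

\section{The graph querying algorithm}\label{sec:alg}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1.} Set $q=\lceil 2k/\delta\rceil$.
\begin{enumerate}[nosep]
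\item Sample $q$ vertices independently and uniformly, and let $S$ be the set of
sampled vertices.
\item Perform $k$ rounds. In each round, make $q$ queries at every vertex that is
in $S$ when the round begins. Record the edges found and add the answers to $S$.
\item Reject if the graph on $V(G)$ formed by the recorded edges has a copy of
$H$. Otherwise accept.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:main}
Algorithm~1 makes at most $q(q+1)^k$ queries and accepts every $H$-free graph. If
$G\in\A^p_r$ is $\epsilon$-far from $H$-free, then it rejects $G$ with probability
at least $5/6$.
\end{theorem}
\begin{proof}
Round $d$ begins with $|S|\le q(q+1)^{d-1}$, and summing over the rounds gives the
query bound. Only edges of $G$ are recorded, so $H$-free graphs are accepted.

Let $G$ be $\epsilon$-far from $H$-free, and take a maximal family of
edge-disjoint copies of $H$. Deleting their edges makes $G$ $H$-free, so there are
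at least $\epsilon n/|E(H)|\ge\epsilon n/k^2$ of them. Lemma~\ref{lem:trim} gives
a trimmed family $\Fam$. Let $\GT$ and $T$ be as in Section~\ref{sec:overview}. We
need two estimates.
\begin{itemize}
\item Let $F$ be a component of $H$ with an edge. The vertices of $\GT$ with
colours in $V(F)$ span at least $|\Fam|\ge p\delta n$ edges. By
Proposition~\ref{prop:adm}(a), a uniformly random vertex is one of them with
probability at least $\delta$.
\item Let $v\in V(\GT)$ have colour $i$, and let $ij\in E(H)$. The members of
$\Fam$ that contain $v$ give distinct edges from $v$ to vertices of colour $j$.
By~\ref{T:degree}, a query at $v$ returns a $\GT$-neighbour of colour $j$ with
probability at least $\delta$.
\end{itemize}

We now follow the run of the algorithm and build a lift $x$ of $T$. For an
isolated vertex $i$ of $H$, let $x(i)$ be any vertex of $\GT$ of colour $i$; it
need not be discovered. For the other vertices we make the following demands.
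\begin{enumerate}[(a)]
\item \emph{The sample.} For each component $F$ of $H$ with an edge, some sampled
vertex lies in $\GT$ and has a colour in $V(F)$. If the first such vertex has
colour $i$, call it $x(i)$, and root the tree of $T$ that spans $F$ at $i$.
\item \emph{Round $d$, for $1\le d\le k-1$.} For each vertex $j$ at depth $d$ in
$T$, with parent $i$, some query at $x(i)$ returns a $\GT$-neighbour of colour
$j$. Call the first such answer $x(j)$.
\item \emph{Round $k$.} For each $sj\in E(H)\setminus E(T)$ with $s<j$, some query
at $x(j)$ returns a $\GT$-neighbour of colour $s$.
\end{enumerate}
If all demands are met, then $x$ is a lift of $T$. By Lemma~\ref{lem:lift}, $x$ is
a copy of $H$ and the neighbour in (c) is $x(s)$. So all edges of this copy are
recorded, and the algorithm rejects.

There are at most $k+|E(H)|\le k^2$ demands. Given any outcome of the earlier
stages that meets their demands, a demand has $q$ fresh independent attempts,
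each of which succeeds with probability at least $\delta$. Hence some demand fails
with probability at most
\[
  k^2(1-\delta)^q\le k^2e^{-2k}\le e^{-2}<1/6. \qedhere
\]
\end{proof}

\noindent
Since $q=(pk)^{O(k)}/\epsilon$, this proves Theorem~\ref{thm:H}. Taking $r=k$ and
$p=\max\{1,f(k)\}$ proves Theorem~\ref{thm:F}.

\begin{remark}
Theorem~3 of~\cite{AGLLR} concerns the same algorithm, for connected $H$ and
$p\ge2$, with particular numbers $\xi_1$ of samples, $\xi_2$ of rounds and $\xi_3$
of queries per vertex and round. They satisfy $\xi_1\ge4p/\epsilon$, $\xi_2\ge k$
and $\xi_3\ge p^{48k^2\ln k}/\epsilon\ge q$. Our argument covers these values too,
although $\xi_1$ may be less than $q$.

Call $v$ \emph{good} if our $k$ rounds, started from $S=\{v\}$, find a copy of $H$
with probability at least $5/6$. The analysis of (b) and (c) shows that every
vertex of every member of a trimmed family is good. So, by Lemma~\ref{lem:trim},
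fewer than $\epsilon n/k^2\le\epsilon n/(2|E(H)|)$ copies in the maximal family
contain a vertex that is not good. The other copies have at least $\epsilon n/2$
edges in total, and so at least $\epsilon n/(2p)$ vertices are good. A sample of
size at least $4p/\epsilon$ contains one with probability at least
$1-e^{-2}>5/6$. Additional samples, rounds and queries can only enlarge the
recorded graph, so the rejection probability is at least $(5/6)^2>2/3$.
\end{remark}

\begin{thebibliography}{10}

\bibitem{AYZ}
N.~Alon, R.~Yuster, and U.~Zwick.
Color-coding.
\emph{J. ACM}, 42(4):844--856, 1995.

\bibitem{AGLLR}
C.~Awofeso, P.~Greaves, O.~Lachish, A.~Levi, and F.~Reidl.
A sufficient condition for characterizing the one-sided testable properties of
families of graphs in the Random Neighbour Oracle Model.
arXiv:2511.19027, 2025.

\bibitem{Cycles}
C.~Awofeso, P.~Greaves, O.~Lachish, A.~Levi, and F.~Reidl.
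Testing $C_k$-freeness in bounded admissibility graphs.
In \emph{ICALP 2025}, LIPIcs 334, article 15.

\bibitem{CCC}
L.~Cai, S.~M. Chan, and S.~O. Chan.
Random separation: a new method for solving fixed-cardinality optimization
problems.
In \emph{IWPEC 2006}.

\bibitem{CS}
A.~Czumaj and C.~Sohler.
A characterization of graph properties testable for general planar graphs with
one-sided error (it's all about forbidden subgraphs).
In \emph{FOCS 2019}. arXiv:1909.10647.

\bibitem{GGR}
O.~Goldreich, S.~Goldwasser, and D.~Ron.
Property testing and its connection to learning and approximation.
\emph{J. ACM}, 45(4):653--750, 1998.

\bibitem{HKMPV}
S.~Humeau, M.~M. Kant\'e, D.~Mock, T.~Picavet, and A.~Vigny.
Testing $H$-freeness on sparse graphs, the case of bounded expansion.
In \emph{STACS 2026}, LIPIcs 364, article 55. arXiv:2511.10230.

\bibitem{LLNR}
O.~Lachish, A.~Levi, I.~Newman, and F.~Reidl.
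A characterization of one-sided error testable graph properties in bounded
degeneracy graphs.
arXiv:2604.04466, 2026.

\bibitem{MR}
D.~Mock and P.~Rossmanith.
Testing $H$-freeness on nowhere dense graph classes.
arXiv:2612.17630, 2026.

\bibitem{NO}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
\emph{Sparsity: Graphs, Structures, and Algorithms}.
Springer, 2012.

\end{thebibliography}
\end{document}
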